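\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\title[Blow-up of infinite energy solutions]
{Finite time blow-up of infinite energy solutions to
defocusing Schr\"odinger equations of Hartree type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that infinite speed of propagation can, by itself, destroy a
smooth solution of a defocusing nonlinear Schr\"odinger equation. We
consider the Hartree equation with any even Schwartz kernel of nonzero
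integral. All its solutions of finite mass are global, and so are all
its periodic solutions. In high dimensions we construct an initial
datum, bounded together with all its derivatives, whose solution
collects unbounded mass in the unit ball in finite time. The
construction is an infinite hierarchy of accelerators, each driven by
wave packets that the previous generation has accelerated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction to the Theorem}

This paper concerns the nonlinear Schr\"odinger equation
\begin{equation}\label{H}
i\partial_t u=-\Delta u+(w*|u|^2)\,u\qquad\text{on }\R^d,
\end{equation}
where $w$ is a real, even Schwartz function with $\int w\ne0$. The case
to keep in mind is $w\in C_c^\infty$ with $w\ge0$ and $\hat w\ge0$,
which is defocusing in every sense. Each derivative of $w*|u|^2$ is
bounded by the mass, or by the mass per period. Smooth data that decay,
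or are periodic, therefore have global smooth solutions in every
dimension. Equation \eqref{H} has no local mechanism for forming
singularities.

We ask what happens when the data are only smooth and bounded. Let
$C_b^\infty$ be the space of functions on $\R^d$ whose derivatives of
all orders $\geq 0$ are bounded. Call a solution \emph{regular} on
$[0,T]$ if it is smooth and all its derivatives are bounded on
$[0,T]\times\R^d$. A regular solution is determined by its initial
datum (Lemma~\ref{Cb}).

\begin{theorem}
Let $d\ge5\cdot10^6$, let $w$ be as above, and let $\epsilon>0$. There
exist $T_*\in(0,\epsilon)$ and $u_0\in C_b^\infty$, with
$\|u_0\|_{C^3}<\epsilon$, such that the solution of \eqref{H} with
$u(0)=u_0$ is regular on $[0,T]$ for every $T<T_*$, and
\begin{equation}\label{blow}
\limsup_{t\uparrow T_*}\int_{|x|\le1}|u(t,x)|^2\,dx=\infty .
\end{equation}
\end{theorem}

\noindent\emph{Remark.} The divergence takes place in a fixed ball. It
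cannot be removed by allowing solutions to grow at spatial infinity.

\begin{corollary}
Let $u_0$ and $T_*$ be as in the Theorem.
\begin{enumerate}
\item[(a)] Let $(f_j)$ be bounded in $C_b^\infty$ and converge to
$u_0$ locally uniformly. Then the $f_j$ do not have regular solutions
on $[0,T_*]$ that are bounded uniformly in $j$. In particular, no bound
for $\sup_{t\le T_*}\|u(t)\|_\infty$ in terms of the $C^k$ norms of the
datum holds for compactly supported data, or for periodic data
uniformly in the period.
\item[(b)] Consider a random field with paths in $C_b^\infty$, whose law
is invariant and ergodic under $\Z^d$ and has $u_0$ in its support for
the locally uniform topology. Almost surely, it has no regular solution
on $[0,T_*]$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the solutions in (a) were uniformly bounded, all their derivatives
would be too, by Lemma~\ref{Cb}. A subsequence would converge to a
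regular solution on $[0,T_*]$ with datum $u_0$, contradicting
\eqref{blow}. In (b), almost every path has translates that converge to
$u_0$, so (a) applies.
\end{proof}

Fields as in (b) can be taken of the form $\sum_{z\in\Z^d}\zeta_z(x-z)$
with independent, identically distributed $\zeta_z$. It suffices to cut
$u_0$ by a periodic partition of unity and give each recentred piece a
positive probability.

\subsection{Some background}

Wang \cite{W} constructed small space-time quasi-periodic solutions of
$iu_t=-u_{xx}+|u|^{2p}u$ on $\R$. She pointed out that wave equations
admit a priori bounds for bounded smooth data, while for Schr\"odinger
equations the infinite speed of propagation stands in the way. Dodson,
Soffer and Spencer \cite{DSS} proved such bounds on the lattice, and on
$\R$ for a nonlinearity with a regularization different from that in
\eqref{H}. Oh \cite{O1,O2} obtained local solutions for almost periodic
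data and global solutions for a class of limit periodic data. For the
integrable cubic equation on $\R$, global existence for large bounded
data was recently proved by Kotani, Wang, Xu and Zhang \cite{KWXZ} and
by Klaus \cite{Kl}.

Equation \eqref{H} with non-decaying data is the mean field description
of an infinitely extended Bose gas. Lewin and Sabin \cite{LS} proved
global existence, for density matrices, under the assumption of finite
energy relative to a homogeneous state. An $L^\infty$ bound uniform in
the volume is a hypothesis in the three-dimensional work of Petrat,
Pickl and Soffer \cite{PPS}. Part (a) of the Corollary shows that in
high dimensions such a bound fails for general smooth data.

The classical counterpart is Lanford's problem of constructing the
dynamics of infinitely many particles \cite{La}. Global results are due
to Fritz and Dobrushin \cite{FD} in two dimensions, and to Caglioti,
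Marchioro and Pulvirenti \cite{CMP} in three dimensions for bounded
interactions. See \cite{CCMP} for the Vlasov equation. The concern that
collisions might funnel the energy of a large ball into a few particles
comes from this literature.

\subsection{About the Theorem}

All the global results just quoted suggest that infinite speed of
propagation is only a technical difficulty when the data are smooth and
the equation is defocusing. The Theorem shows that it is a real
obstruction. We know of no earlier example of blow-up from $C_b^\infty$
data for a defocusing Schr\"odinger equation whose smooth localized
solutions are all global.

Two known kinds of blow-up should be distinguished from ours. Dispersive
blow-up \cite{BS} is linear, and needs rough data that already contain
the high frequencies. The blow-up of Merle, Rapha\"el, Rodnianski and
Szeftel \cite{MRRS} is local, and needs an energy supercritical
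nonlinearity. Here the high frequencies are produced by the flow, and
the nonlinearity is smoothing.

The Theorem has limits. It does not decide the global existence problem
for local power nonlinearities in low dimensions. The datum $u_0$ is
not almost periodic. We have not tried to optimize the dimension, and
our method does not reach $d\le3$.

\subsection{Accelerators}

The solution is a sum of wave packets of unit size and very small mass,
arranged in levels. A packet of level $n$ reaches the speed $K_n$, where
$K_{n+1}=K_n^{1+\alpha}$. A packet of level $n\geq1$ starts at rest,
which is why the datum is smooth.

Each packet of level $n+1$ has polynomially many \emph{children} of
level $n$. They arrive from many directions and cross its path at right
angles. Their combined density is timed so as to form a ramp that
travels with the parent, and the parent slides down this ramp until its
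speed is $K_{n+1}$. The height of the ramp is about $K_n^{1+3\alpha}$.
This is far below the kinetic energy $K_n^2$ of the children, so they
move almost freely. The high dimension provides room to keep the
different accelerators apart.

Three devices keep errors from accumulating through the levels.
\begin{itemize}
\item The children also create a harmonic trap, which squeezes the
parent while it is accelerated. A small enough packet does not feel the
imperfections of the ramp.
\item The shape of each packet is prescribed just before it acts on its
parent, rather than at $t=0$. The initial datum is then found by a fixed
point argument for the potential.
\item The levels act in increasing order, and the errors are propagated
backward in time. An error thus never passes through an accelerator
stronger than the one that produced it.
\end{itemize}

The general idea of a singularity built from a sequence of ever faster
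stages appears in the work of Xia \cite{X} on the five-body problem and
of Tao \cite{T} on an averaged Navier--Stokes equation. The travelling
ramp is the principle of the linear accelerator. The exact treatment of
the time-dependent trap is the classical lens transform, cf.\ \cite{LR}.

\medskip
\noindent\emph{Organization of the paper.} Sect.~2 designs the
accelerators, arranges them in space, and follows one packet through a
given potential. Sect.~3 shows that the packets reproduce the potential
in which they move, and proves the Theorem.

\section{Accelerators and linear estimates}

\subsection{The scales}

After multiplying $u$ by a constant and dilating $x$, we may replace
$-\Delta$ by $-\frac12\Delta$ and assume $\sigma:=\int w=\pm1$. We shall
prove \eqref{blow} for every ball centred at the origin. Put
\[
\alpha=\tfrac1{200},\quad \delta=\tfrac1d,\quad
K_n=K_0^{(1+\alpha)^n},\quad r_n=K_n^{\delta},\quad
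\tau_n=K_n^{-\delta},\quad R_n=K_n^{3\alpha},\quad
J_n=\lceil K_n^{10}\rceil .
\]
The number $K_0$ is large, depending on $d$, $w$ and $\epsilon$.
Implicit constants may depend on $d$, on $w$ and on orders of
differentiation, but never on $K_0$ or on the level. When $n$ is fixed
we drop it from the notation.

Choose mutually orthogonal subspaces $E_0,\dots,E_{1099}$ of dimension
$4402$, and set $E_{n+1100}=E_n$. Let $\pi_n$ be the orthogonal
projection onto $E_n$. Since $(1+\alpha)^{1100}>200$,
\begin{equation}\label{period}
K_{n-1100}\le K_n^{\alpha}.
\end{equation}

Level $n$ acts during the time interval $I_n=[T_n,T_n+\tau_n]$, where
$T_0=\tau_0$ and $T_{n+1}=T_n+2\tau_n$. Let $T_*=\lim T_n$. Then
$T_*\le4\tau_0<\min(\epsilon,1)$. Let $t_n^*$ be the midpoint of $I_n$.
Let $T_n^-$ be the right endpoint of $I_{n-1}$, with $T_0^-=0$. Note
that $T_n-T_n^-\ge\tau_n$.

For $0\le i\le9$, let $I_n^i$ be $I_n$ with a piece of length
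$i\tau_n/20$ removed at each end. For $0\le i\le8$, let
$\theta_i=\theta_{n,i}$ take values in $[0,1]$, be supported in $I_n^i$,
equal $1$ on $I_n^{i+1}$, and satisfy
$|\partial_t^j\theta_i|\lesssim\tau_n^{-j}$. Fix also a smooth
$\eta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in
$[-2,2]$.

The packets will have a fixed profile $g$. We take $\hat g$ smooth,
even, nonnegative and supported in the unit ball, with $\|g\|_2=1$. Thus
$g$ is real and $g(0)>0$. The function $G=w*g^2$ is even, has integral
$\sigma$, and has Fourier support in the ball of radius $2<2\pi$. By
Poisson summation, for every polynomial $P$ of degree at most $2$ and
every $c\in\R^d$,
\begin{equation}\label{poisson}
\sum_{z\in c+\Z^d}P(z)\,G(y-z)=(G*P)(y)=\sigma P(y)+\text{const}.
\end{equation}

\subsection{Two propagation estimates}

For $L,\Lambda\ge1$, set
\[
\|\phi\|_{k,L,\Lambda}=\sum_{|\beta|+|\gamma|\le k}
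\big\|(y/L)^\beta(\partial/\Lambda)^\gamma\phi\big\|_{L^2}.
\]

\begin{lemma}\label{mom}
Let $i\partial_t\phi=-\frac12\Delta\phi+W\phi$ on a time interval $I$,
with $W$ real. Suppose that $L\ge\Lambda|I|$ and that
$\int_I\|\partial^\gamma W\|_\infty\,dt\lesssim\Lambda$ for
$1\le|\gamma|\le k$. Then
$\|\phi(t)\|_{k,L,\Lambda}\lesssim\|\phi(s)\|_{k,L,\Lambda}$ for
$s,t\in I$.
\end{lemma}

\begin{proof}
Commute $(y/L)^\beta(\partial/\Lambda)^\gamma$ with the Hamiltonian. The
result is a sum of monomials of the same kind, of order at most $k$. The
coefficients are $O(\Lambda/L)$ or
$O(\|\partial^{\gamma'}W\|_\infty/\Lambda)$ with $\gamma'\ne0$, so their
time integrals are bounded. Apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{Cb}
Let $V$ be real and continuous on $[0,T]\times\R^d$, with all its
$x$-derivatives bounded. The propagator $U(t,s)$ of $-\frac12\Delta+V$
satisfies
\[
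\|U(t,s)f\|_{C^k}\le C\|f\|_{C^{k+2d+2}},
\]
where $C$ depends on $k$, $T$ and the bounds for $V$. Consequently,
regular solutions of \eqref{H} are unique, and their derivatives are
bounded in terms of $T$, the datum and $\sup|u|$.
\end{lemma}

\begin{proof}
Write $f=\sum_{z\in\Z^d}f_z$ using a periodic partition of unity. By
Lemma~\ref{mom} and the Sobolev embedding,
$|\partial^\gamma Uf_z(x)|\le C\la x-z\ra^{-d-1}\|f\|_{C^{k+2d+2}}$ for
$|\gamma|\le k$. Sum over $z$. Pairing with Schwartz solutions shows
that there is no other solution with bounded derivatives.

For two regular solutions $u,\tilde u$ of \eqref{H} with the same datum,
Duhamel's formula now gives
\[
\|(u-\tilde u)(t)\|_\infty
\le C\int_0^t\|w*(|u|^2-|\tilde u|^2)\|_{C^{2d+2}}\,ds
\le C'\int_0^t\|u-\tilde u\|_\infty\,ds .
\]
Hence $u=\tilde u$. The last claim follows by taking $V=w*|u|^2$.
\end{proof}

\subsection{One accelerator}

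A \emph{packet} $a$ of level $n$ is specified by a point $x_a$, a time
$t_a\in I_n^2$, a velocity $v_a\in E_n$ with $|v_a|=K_n$, and a mass
$0<m_a\le K_n^{-8}$. Its trajectory is defined by $X_a(t_a)=x_a$ and
\[
\dot X_a=v_a\quad(n=0),\qquad\qquad
\dot X_a(t)=v_a\,
\frac{\int_{-\infty}^t\theta_{n-1,8}}{\int_{\R}\theta_{n-1,8}}
\quad(n\ge1).
\]
So for $n\ge1$ the packet is at rest before $I_{n-1}$, is accelerated
during $I_{n-1}$, and moves uniformly afterwards. We write
$X_a(t)=x_a+h_a(t)v_a/K_n$. Then
\begin{equation}\label{hh}
h_a(t)=K_n(t-t_a)\ \text{ for }t\ge T_n^-,\qquad
|h_a(t)|\ge K_n\tau_n\ \text{ for }t\le T_n^- .
\end{equation}

Let $p$ be a packet of level $n+1$, and write $K=K_n$. For $t\in I_n$,
define
\begin{equation}\label{Phi}
\ell=K^{-16\alpha\theta_5},\qquad
q=\frac{\theta_4}{2\ell^4}-\frac{\ddot\ell}{2\ell},\qquad
\Phi_p(t,y)=-\ddot X_p(t)\cdot y+q(t)|y|^2 .
\end{equation}
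This is the potential that we want $p$ to feel at $x=X_p(t)+y$. Its
linear part is the ramp. Its quadratic part is the trap, which will give
$p$ the width $\ell$. We have $|\ddot X_p|\lesssim K^{1+\alpha+\delta}$,
$|q|\lesssim K^{64\alpha}$ and $|\dot q|\lesssim K^{64\alpha+2\delta}$.
Put
\[
\mu(t)=K^{1+5\alpha/2}\ \text{ on }I_n^6,\qquad
\mu(t)=K^{1/2}\ \text{ on }I_n\setminus I_n^6 .
\]

\begin{lemmaA}
There is a family of packets of level $n$, the children of $p$, with the
following properties. It is divided into $4J$ streams. Each stream has
at most $K^3$ members and a unit direction $\omega\in E_n$.
\begin{enumerate}
\item[(a)] $|x_a-X_p(t_a)|\lesssim K^\alpha r$ and
$|\pi_n(x_a-X_p(t_a))|\le20r$.
\item[(b)] The directions come in opposite pairs, and the lines
$\R\omega$ of different pairs make angles at least $K^{-\alpha}$. Each
child satisfies $|v_a-K\omega|\le K^{9\alpha}$. The lines $\R v_a$ of
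different children make angles at least $K^{8\alpha-1}$.
\item[(c)] Let $Y_a(t)=x_a+K\omega(t-t_a)$. For $t\in I_n$ and all $x$,
\begin{equation}\label{c1}
\sum_{a:\,|t-t_a|\le2R/K}m_a\la x-Y_a(t)\ra^{-d-1}\lesssim\mu(t).
\end{equation}
For $t\in I_n$, $|y|\le2r$ and $\gamma\ne0$,
\begin{equation}\label{c2}
\partial_y^\gamma\Big[\sum_am_aG\big(X_p(t)+y-Y_a(t)\big)
-\Phi_p(t,y)\Big]=O\big(\mu(t)K^{2\alpha-1}\big).
\end{equation}
\end{enumerate}
\end{lemmaA}

\begin{proof}
Write $X=X_p$, $e=v_p/|v_p|\in E_{n+1}$ and $\dot X=K\kappa(t)e$, so
that $|\kappa|\le K^\alpha$. Split $E_n$ into two orthogonal subspaces
of dimension $2201$. Each contains $\gtrsim K^{2200\alpha}=K^{11}$ lines
at mutual angles at least $K^{-\alpha}$. Choose unit vectors
$\nu_1,\dots,\nu_J$ along such lines in the first subspace, and
$\nu_1',\dots,\nu_J'$ in the second. The directions of the streams are
$\pm\nu_j$ and $\pm\nu_j'$.

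\smallskip\noindent$\bullet$ \emph{Continuous streams.}
Fix $j$ and drop it from the notation. Set
\[
Q_{\pm\nu}(t,y)=\Phi_p(t,y)+q(1-\kappa^2)(y\cdot\nu')^2,\qquad
Q_{\pm\nu'}(t,y)=\Phi_p(t,y)+q(1-\kappa^2)(y\cdot\nu)^2 .
\]
For $\omega\in\{\pm\nu,\pm\nu'\}$, write $s=y\cdot\omega$ and
$\Pi_\omega y=y-s\omega+\kappa se$. Since $e\perp\omega$,
\[
\Phi_p(t,\Pi_\omega y)=\Phi_p(t,y)
+\kappa s\,(2q\,e\cdot y-\ddot X\cdot e)+q(\kappa^2-1)s^2 .
\]
The middle term is odd in $\omega$, and the last term is cancelled by
the extra terms in $Q$. Thus
\begin{equation}\label{four}
\tfrac14\sum_{\omega\in\{\pm\nu,\pm\nu'\}}Q_\omega(t,\Pi_\omega y)
=\Phi_p(t,y).
\end{equation}
Let $M=K^{1/2}\theta_2+K^{1+5\alpha/2}\theta_7$. For $y\perp\omega$,
define
\[
f_\omega(t,y)=\frac{M(t)+\sigma Q_\omega(t,y)}{4J}\;
\eta\Big(\frac{e\cdot y}{10K^\alpha r}\Big)\,
\eta\Big(\frac{|y-(e\cdot y)e|}{10r}\Big).
\]
On the support of the cutoffs, the ramp contributes
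$O(K^{1+2\alpha+2\delta})$ to $Q_\omega$, and only for $t\in I_n^8$. The
other terms contribute $O(K^{66\alpha+2\delta})$, and only for
$t\in I_n^4$. Hence $0\le f_\omega\le M/(2J)$.

Let $\rho_\omega(t,x)$ be the function of $x-K\omega t$ that equals
$f_\omega(t,y)$ at $x=X(t)+y$ whenever $y\perp\omega$. For general $y$
this means
\[
\rho_\omega(t,X(t)+y)=f_\omega(t',y'),\qquad
t'=t-s/K,\qquad y'=y-s\omega+X(t)-X(t').
\]
Suppose $|y|\le4r$. Then both cutoffs equal $1$ at $y'$. Moreover
$|t-t'|\le4r/K$ and $|y'-\Pi_\omega y|\lesssim K^{\alpha+3\delta-1}$. In
this range, the first derivatives of $M+\sigma Q_\omega$ in $t$ and $y$
are $O(K^{2\delta}\mu(t))$. Therefore
\begin{equation}\label{frozen}
\rho_\omega(t,X(t)+y)
=\frac{M(t)+\sigma Q_\omega(t,\Pi_\omega y)}{4J}
+O\Big(\frac{\mu(t)K^{2\alpha-1}}{J}\Big),\qquad |y|\le4r .
\end{equation}

\smallskip\noindent$\bullet$ \emph{Discretization.}
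For each $z\in\Z^d$ with $\rho_\omega(0,z)>0$, create a child $a$ with
\[
m_a=\rho_\omega(0,z),\qquad Y_a(t)=z+K\omega t .
\]
Let $t_a$ be the time at which $(Y_a-X)\cdot\omega=0$, and let
$x_a=Y_a(t_a)$. Then $t_a\in I_n^2$, $m_a\le M(t_a)/(2J)\le K^{-8}$, and
(a) holds. The points $z$ lie near a curve of length $O(K^{1+\alpha})$,
within $O(K^\alpha r)$ along $e$ and $O(r)$ in the other directions.
Their number is $O(K^{1+2\alpha}r^d)$, which is at most $K^3$.

Within $K^{9\alpha-1}$ of $\omega$ there are $\gtrsim K^{4401\alpha}$
unit vectors of $E_n$ at mutual angles at least $K^{8\alpha-1}$. This is
more than enough to choose the $v_a$ in the two streams $\pm\omega$ as
required in (b).

In each stream the points $Y_a(t)$ lie in a translate of $\Z^d$. Also
$M(t_a)\lesssim\mu(t)$ if $|t-t_a|\le2R/K$. This gives \eqref{c1}.

For \eqref{c2}, recall that $m_a=\rho_\omega(t,Y_a(t))$. At the lattice
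points within $4r$ of $X(t)$, replace $\rho_\omega$ by the quadratic
polynomial in \eqref{frozen}. At the other lattice points the same
replacement costs less than any negative power of $K$, because $G$ is a
Schwartz function and $|y|\le2r$. Now apply \eqref{poisson}, sum over
the $4J$ streams, and use \eqref{four}.
\end{proof}

\subsection{The arrangement of the accelerators}

Fix a large integer $N$. For each $0\le n\le N$, introduce $J_n$
\emph{primary} packets of level $n$, with
\[
x_a=0,\qquad t_a=t_n^*,\qquad v_a=K_n\nu_j,\qquad m_a=K_n^{1/2}/J_n ,
\]
where the $\nu_j\in E_n$ are as in Lemma~A. These are the packets that
will produce \eqref{blow}. They count as siblings, and each forms a
stream by itself. They satisfy the bounds in Lemma~A(a),(b), with
$X_p\equiv0$.

Give every packet of level at least $1$ its children according to
Lemma~A, and continue down to level $0$. The primaries of level $n$ and
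their descendants form the \emph{$n$th family}. We obtain a finite
collection of packets. \emph{No constant below depends on $N$.}

For a packet $p$ of level $n+1$, define its \emph{zone} and its
\emph{core} by
\[
Z_p=\{t\in I_n,\ |x-X_p(t)|\le R_n/2\},\qquad
Z_p^0=\{t\in I_n^1,\ |x-X_p(t)|\le R_n/4\}.
\]

\begin{lemmaB}
Let $a\ne c$ be packets, let $n$ be the larger of their levels, and let
$K=K_n$.
\begin{enumerate}
\item[(i)] If $a$ is not a child of $c$ and $(t,x)\in Z_c$, then
$|x-X_a(t)|\ge K^{7\alpha}$. In particular, the zones are disjoint.
\item[(ii)] If $a$ and $c$ have the same level and are not siblings,
then $|X_a(t)-X_c(t)|\ge K^{7\alpha}$ for all $t$.
\item[(iii)] At each time, one of the following holds:
\begin{itemize}
\item $|X_a-X_c|\ge K^{7\alpha}$;
\item $|\dot X_a-\dot X_c|\ge K^{1/2}$;
\item $a$ and $c$ are siblings, $t\ge T_n^-$, and
$|\dot X_a-\dot X_c|\gtrsim K^{8\alpha}$.
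\end{itemize}
\item[(iv)] $|X_a(0)-X_c(0)|\ge1$.
\end{enumerate}
\end{lemmaB}

\begin{proof}
For a packet $b$ of level $j$, let $S_b=X_b([0,T_*])$ and
$S_b^0=X_b([0,T_j^-])$. Let $D_b$ be the union of the sets $S_{b'}$ over
the strict descendants $b'$ of $b$, together with the spatial
projections of the zones of $b$ and of its descendants. At level $0$ the
set $D_b$ is empty.

A descendant $b'$ of level $i$ has $x_{b'}$ within $R_i$ of the set
$S^0$ of its parent. It moves in $x_{b'}+E_i$, by at most $K_i$. We have
$E_i\perp E_j$ for $j-1100<i<j$. By \eqref{period}, the set $\pi_jD_b$
therefore lies within $O(K_j^{3\alpha})$ of $\pi_jS_b^0$. The same
reasoning shows that the $j$th family, with its zones, lies in a ball of
radius $O(K_j)$ about the origin.

Let $p$ be the parent of $b$. It moves parallel to $E_{j+1}$, so
$o=\pi_jX_p$ is constant. For a primary $b$, let $o=0$. By \eqref{hh}
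and Lemma~A(a),(b), for any sibling $b'\neq b$,
\[
\operatorname{dist}(\pi_jS_b^0,o)\ge K_j\tau_j/2,\qquad
\operatorname{dist}(\pi_jS_b^0,\pi_jS_{b'})\gtrsim K_j^{8\alpha-\delta}.
\]
Hence $S_b^0\cup D_b$ is at distance
\begin{enumerate}
\item[(1)] at least $K_j\tau_j/4\ge K_{j+1}^{7\alpha}$ from $S_p$ and
from the zone of $p$;
\item[(2)] at least $K_j^{7\alpha}$ from $S_{b'}\cup D_{b'}$;
\item[(3)] at least $K_j\tau_j/4$ from all lower families and their
zones, if $b$ is primary.
\end{enumerate}

Suppose first that $a$ and $c$ are in the same family. If one is an
ancestor of the other, apply (1) to the child of the ancestor that lies
on the line of descent. Otherwise they descend from, or are, two
distinct siblings, and (2) applies. This proves (i), (ii) and (iv). It
also proves the first alternative of (iii), with two exceptions. One is
a pair of siblings after $T_n^-$, for which the third alternative holds.
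The other is a parent and its child after $T_{n-1}^-$. Then the
velocities differ by $K_{n-1}$ in the direction $E_{n-1}$, and the
second alternative holds.

If $a$ and $c$ are in different families, (3) gives all the claims,
except for a primary of the higher family at times after $T_n^-$. By
then no zone of the lower family is present, and the two velocities
differ by at least $K_n-K_{n-1}$.
\end{proof}

\subsection{The Main Lemma}

Let
\[
\lambda(t)=\sum_nK_n^{2/3}\,\one\{|t-t_n^*|\le K_n^{-5/6}\},
\qquad\text{so that }\int\lambda\,dt\le1 .
\]
This function allows for the brief meetings of the primaries at the
origin. A real potential $V\in C([0,T_*];C_b^D)$ is called
\emph{$(D,A)$-admissible} if the following hold for $|\gamma|\le D$ and
every packet $p$ of level $n+1$, $n\ge0$.
\begin{enumerate}
\item[(Hi)] $|\partial^\gamma V|\le A(1+\lambda(t))$ outside the cores.
\item[(Hii)] $|\partial^\gamma V|\le AK_n^{1+3\alpha}$ on $Z_p$.
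\item[(Hiii)] If $\gamma\neq0$, $t\in I_n$ and $|y|\le2r_n$, then
\[
\big|\partial_y^\gamma\big[V(t,X_p(t)+y)-\Phi_p(t,y)\big]\big|
\le A\big(1+K_n^{15\alpha}\one_{I_n^6}(t)\big).
\]
\end{enumerate}

We describe a wave function in the frame of a packet $a$ by writing
\begin{equation}\label{frame}
\psi(t,X_a(t)+y)=\sqrt{m_a}\,
\exp\Big(i\dot X_a(t)\cdot y+\tfrac i2\int_0^t|\dot X_a|^2\Big)\,
\phi(t,y).
\end{equation}
If $\psi$ solves the linear equation with potential $W$, then $\phi$
solves it with potential $W(t,X_a+y)+\ddot X_a\cdot y$. For $a$ of level
$n$, put
\[
s_a=t_a-\frac{2R_n}{K_n},\qquad
L_a(t)=1+K_n^{6\alpha}(t-s_a)_+,\qquad
\Lambda_a(t)=\begin{cases}K_n^{6\alpha},&t\ge T_n^-,\\
K_n^{16\alpha},&t<T_n^- .\end{cases}
\]

\begin{mainlemma}
To each admissible $V$ one can assign solutions $\psi_a$ of
\[
i\partial_t\psi_a=-\tfrac12\Delta\psi_a+V\psi_a\qquad
\text{on }[0,T_*],
\]
one for each packet. They depend continuously in $C_tL^2$ on $V$ in the
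uniform norm. For each $k\ge d+2$ there is $D(k)$ such that, if $V$ is
$(D(k),A)$-admissible, the functions $\phi_a$ given by \eqref{frame}
satisfy
\begin{gather}
\|\phi_a(t)\|_{k,L_a(t),\Lambda_a(t)}\lesssim1,\qquad
\|\phi_a(0)\|_{k,1,1}\lesssim1,\label{M1}\\
\big|h*(|\phi_a(t)|^2-g^2)(y)\big|\lesssim
K_n^{9\alpha-1}\la y\ra^{-d-1}
\qquad\text{for }|t-t_a|\le2R_n/K_n .\label{M2}
\end{gather}
Here $n$ is the level of $a$, and $h$ is any Schwartz function. The
constants depend on $k$, $A$ and $h$.
\end{mainlemma}

\subsection{Proof of the Main Lemma}

We first solve the equation with a simplified potential that keeps only
the zones relevant to $a$, and then restore the other zones.

\smallskip\noindent$\bullet$ \emph{The simplified potential.}
For a packet $c$ of level $j+1$, let
\[
\chi_c(t,x)=\theta_{j,0}(t)\,\eta\big(4|x-X_c(t)|/R_j\big).
\]
This is supported in $Z_c$ and equals $1$ on $Z_c^0$. Let
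$V^\flat=(1-\sum_c\chi_c)V$. By (Hi),
$|\partial^\gamma V^\flat|\lesssim1+\lambda(t)$.

Fix $a$ of level $n$. Define $W_a=V^\flat$, with two exceptions.
\begin{itemize}
\item If $a$ has a parent $p$ and $|t-t_a|\le2R_n/K_n$, let
$W_a=V^\flat+\chi_pV$.
\item If $n\ge1$ and $t\in I_{n-1}$, let
\[
W_a=\eta_aV+(1-\eta_a)\big(V^\flat+\Phi_a(t,y)+c_a(t)\big),
\]
where $y=x-X_a(t)$, $\eta_a=\eta(|y|/r_{n-1})$ and
$c_a(t)=V(t,X_a(t))$.
\end{itemize}
Let $\tilde\psi_a$ solve the linear equation with potential $W_a$ on
$[0,T_*]$, with $\tilde\phi_a(s_a)=g$ in the frame \eqref{frame}. We
claim that $\tilde\phi_a$ satisfies \eqref{M1} and \eqref{M2}, for any
order $k$, provided $D$ is large enough.

\smallskip\noindent$\bullet$ \emph{Forward from $s_a$.}
Write $K=K_n$. By (Hii),
\[
\int_{s_a}^{T_*}\|\partial^\gamma W_a\|_\infty\,dt
\lesssim1+K^{1+3\alpha}R/K\lesssim K^{6\alpha}.
\]
Lemma~\ref{mom} on $[s_a,t]$ gives the first bound in \eqref{M1}.
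For $|t-t_a|\le2R/K$ we have $L_a\lesssim1$. Then the identity
$\partial_t|\tilde\phi_a|^2
=-\operatorname{div}\operatorname{Im}
(\overline{\tilde\phi_a}\nabla\tilde\phi_a)$ gives
\[
\big|\partial_t\,h*|\tilde\phi_a|^2(y)\big|
\lesssim K^{6\alpha}\la y\ra^{-d-1}.
\]
Integration over a time at most $4K^{3\alpha-1}$ gives \eqref{M2}.

\smallskip\noindent$\bullet$ \emph{Backward from $s_a$.}
Outside $I_{n-1}$ we have $W_a=V^\flat$ and $\ddot X_a=0$. So
Lemma~\ref{mom} applies with $L=\Lambda=1$. It remains to cross
$I_{n-1}$. There the potential in the moving frame is
\[
q|y|^2+c_a(t)+B(t,y),\qquad
B=\eta_a\,(V-\Phi_a-c_a)+(1-\eta_a)V^\flat .
\]
The function $V-\Phi_a-c_a$ vanishes at $y=0$. Hence (Hiii) gives
\begin{equation}\label{Bb}
|\partial^\gamma B|\lesssim1+\lambda(t)
+K_{n-1}^{15\alpha}\one_{I_{n-1}^6}(t),\qquad\gamma\ne0 .
\end{equation}
With $\ell$ as in \eqref{Phi}, substitute
\[
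\tilde\phi_a(t,y)=\ell^{-d/2}\,e^{i\dot\ell|y|^2/(2\ell)}\,
\zeta(t,y/\ell).
\]
Let $\mathcal H=\frac12(-\Delta+|z|^2)$. By the choice of $q$, and since
$\ell=1$ wherever $\theta_4\ne1$,
\[
i\partial_t\zeta=\ell^{-2}\mathcal H\zeta
+\Big[\tfrac12(\theta_4-1)|z|^2+c_a(t)+B(t,\ell z)\Big]\zeta .
\]
We have $\ell\le1$ throughout, and $\ell=K_{n-1}^{-16\alpha}$ on
$I_{n-1}^6$. By \eqref{Bb}, the $z$-derivatives of $B(t,\ell z)$ of
positive order are therefore $O(1+\lambda(t))$. This is the purpose of
the trap. The large term $\ell^{-2}\mathcal H$ commutes with
$\mathcal H^k$, so
\[
\Big|\frac d{dt}\|\mathcal H^k\zeta\|_2\Big|
\lesssim(1+\lambda(t))\,\|\mathcal H^k\zeta\|_2 .
\]
The norm $\|\mathcal H^k\zeta\|_2$ is equivalent to
$\|\zeta\|_{2k,1,1}$, which thus stays bounded. Since
$\ell^{-1}+|\dot\ell|\lesssim K_n^{16\alpha}$, the first bound in
\eqref{M1} holds on $I_{n-1}$. At the ends of this interval
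$\tilde\phi_a=\zeta$, so the second bound follows too. The claim is
proved.

\smallskip\noindent$\bullet$ \emph{The true potential.}
Let $\psi_a$ solve the linear equation with potential $V$ and
\emph{final} condition $\psi_a(T_*)=\tilde\psi_a(T_*)$. The continuous
dependence on $V$ follows from Duhamel's formula in $L^2$. We also have
\begin{equation}\label{duh}
\psi_a(t)-\tilde\psi_a(t)
=i\int_t^{T_*}U(t,s)\big[(V-W_a)\tilde\psi_a\big](s)\,ds .
\end{equation}
The integrand vanishes unless $s\in I_j$ for some $j$. Fix $j$ and put
$\bar K=K_{\max(j,n)}$. The derivatives of $V-W_a$ at time $s$ are
$O(\bar K^2\la x-X_a\ra^2)$. On its support,
\begin{equation}\label{far}
|x-X_a(s)|\ge\bar K^{\delta/2}L_a(s).
\end{equation}
Indeed, this support has three parts.
\begin{itemize}
\item The zones of packets other than $a$ and its parent. Here
\eqref{far} follows from Lemma~B(i) and $L_a\le2K_n^{6\alpha}$.
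\item The zone of the parent, when $j=n$ and $|s-t_a|>2R_n/K_n$.
Projecting on $E_n$, we see that the distance is at least
$K_n|s-t_a|/2$, while $L_a\lesssim1+K_n^{6\alpha}|s-t_a|$.
\item The region $|x-X_a|\ge r_{n-1}$, when $j=n-1$. Here $L_a=1$.
\end{itemize}

Let $k$ and $P$ be given. Use \eqref{far}, and the bound \eqref{M1} for
$\tilde\phi_a$ at a sufficiently high order. It follows that
$(V-W_a)\tilde\psi_a(s)$ is $O(\sqrt{m_a}\,\bar K^{-P})$ in the norm
$\|\cdot\|_{k,1,1}$ centred at $X_a(s)$.

In \eqref{duh} we have $t\le s$. On $[0,s]$, the derivatives of $V$ are
$O(K_j^2)$ by (Hi) and (Hii), since the higher levels have not yet
acted. By Lemma~\ref{mom}, the operator $U(t,s)$ costs at most a factor
$\bar K^{Ck}$ in this norm. So does the passage to the frame of $a$ at
time $t$. Taking $P$ large and summing over $j$, we obtain
\[
\sup_t\|\phi_a(t)-\tilde\phi_a(t)\|_{k,1,1}\lesssim K_n^{-1}.
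\]
Hence \eqref{M1} and \eqref{M2} pass from $\tilde\phi_a$ to $\phi_a$.
Only finitely many derivatives of $V$ were used, and their number
depends only on $k$ and $d$. \qed

\section{Nonlinear analysis -- proof of the Theorem}

For an admissible $V$, set
\[
u^V=\sum_a\psi_a,\qquad \mathcal TV=w*|u^V|^2 .
\]
If $\mathcal TV=V$, then $u^V$ solves \eqref{H}. We show that
$\mathcal T$ improves the constants in (Hi--iii).

\subsection{Negligible terms}

In this subsection and the next, $k_0$ is a large integer depending
only on $d$. The potential $V$ is $(D(k_0),1)$-admissible, and $h$ is a
Schwartz function. We shall mainly take $h=\partial^\gamma w$. Note that
$k_0$ does not depend on $h$.

Say that a packet $a$ of level $n$ is \emph{present} at $(t,x)$ if
$|x-X_a(t)|\le r_nL_a(t)$. This radius is at most
$2K_n^{6\alpha+\delta}$.

\begin{lemma}\label{diag}
For all $(t,x)$,
\[
h*|u^V|^2(t,x)=\sum_{a\text{ present}}h*|\psi_a|^2(t,x)+O(K_0^{-1}).
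\]
\end{lemma}

\begin{proof}
Write $\varpi_a=\la x-X_a(t)\ra^{-d-1}$. A packet of level at most $n$
moves by at most $K_n$, and the initial positions are separated by
Lemma~B(iv). So the sum of $\varpi_a$ over these packets is
$O(K_n^{d+1})$. It therefore suffices to prove two bounds. The first is
\begin{equation}\label{n1}
|h*|\psi_a|^2|\lesssim K_n^{-2d-4}\,\varpi_a
\end{equation}
when $a$ has level $n$ and is not present. The second is
\begin{equation}\label{n2}
|h*(\psi_a\overline{\psi_c})|\lesssim K_n^{-2d-4}\,\varpi_a\varpi_c
\end{equation}
when $a\ne c$ and $n$ is the larger of their levels.

By \eqref{M1}, $|h*|\psi_a|^2|\lesssim\la(x-X_a)/L_a\ra^{-2k_0}$. This
gives \eqref{n1} for $k_0$ large.

For \eqref{n2}, the weights in \eqref{M1} supply the factor
$\varpi_a\varpi_c$ at the cost of $(L_aL_c)^{d+1}$. Now use
Lemma~B(iii). In its first alternative, each further weight gains
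$\max(L_a,L_c)/|X_a-X_c|\lesssim K_n^{-\alpha}$. In the other two, we
integrate by parts against $e^{i(\dot X_a-\dot X_c)\cdot y}$. Each
integration gains
$\max(\Lambda_a,\Lambda_c)/|\dot X_a-\dot X_c|\lesssim K_n^{-\alpha}$.
For $k_0$ large this proves \eqref{n2}.
\end{proof}

\subsection{The packets reproduce the potential}

\begin{lemma}\label{self}
For every $D$, the potential $\mathcal TV$ is
$(D,\,C_DK_0^{-\alpha/2})$-admissible.
\end{lemma}

\begin{proof}
Take $h=\partial^\gamma w$ in Lemma~\ref{diag}.

\smallskip\noindent$\bullet$ \emph{Outside the cores.}
Fix $(t,x)$ outside all the cores, and a level $n$. Write $K=K_n$. By
Lemma~B(ii), the packets of level $n$ that are present at $(t,x)$ are
siblings. Let $p$ be their parent, with $X_p\equiv0$ if they are
primary.

Suppose that one of them has $|h_a(t)|\le K^{3\alpha/2}$. By \eqref{hh},
$|t-t_a|\le K^{3\alpha/2-1}$. If they are primary, their total mass is
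at most $K^{1/2}\le K_0^{-1/6}\lambda(t)$. If they are not, then
$t\in I_n^1$, and by Lemma~A(a),
\[
|x-X_p(t)|\lesssim r+K^\alpha r+K^{1+\alpha}|t-t_a|
\lesssim K^{5\alpha/2}.
\]
This puts $(t,x)$ in the core of $p$, which is excluded.

Otherwise, all of them have $|h_a(t)|>K^{3\alpha/2}$. Since
$L_a\lesssim1+K^{6\alpha-1}|h_a|$, Lemma~A(a),(b) give
\[
\pi_n(x-X_p)=h_a\omega+O\big(K^\delta+K^{9\alpha-1}|h_a|\big),
\]
where $\omega$ is the direction of the stream of $a$. The error is much
smaller than $K^{-\alpha}|h_a|$. Hence $x$ determines the line
$\R\omega$. At most two streams are present, and their total mass is at
most $2K^3K^{-8}$.

Summing over $n$, we find
$|\partial^\gamma\mathcal TV|\lesssim K_0^{-1}+K_0^{-1/6}\lambda(t)$.
This is (Hi).

\smallskip\noindent$\bullet$ \emph{In a zone.}
Let $(t,x)\in Z_p$, where $p$ has level $n+1$, and write $K=K_n$. By
Lemma~B(i), only $p$ and its children can be present. The packet $p$
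contributes $O(K^{-8})$. If a child has $|t-t_a|>2R/K$, then both
$X_a(t)$ and $Y_a(t)$ are at distance at least $K|t-t_a|/2$ from $x$.
Such a child is not present, and all the corresponding terms
$m_a\partial^\gamma G(x-Y_a(t))$ together are $O(K^{-1})$.

For the remaining children,
\[
|X_a(t)-Y_a(t)|\le K^{9\alpha}\cdot2R/K=2K^{12\alpha-1}.
\]
By \eqref{M2},
\[
\partial^\gamma w*|\psi_a|^2(t,x)
=m_a\,\partial^\gamma G(x-Y_a(t))
+O\big(m_aK^{12\alpha-1}\la x-Y_a(t)\ra^{-d-1}\big).
\]
Those among them that are not present can be added to the sum in
Lemma~\ref{diag}, by \eqref{n1}. Using \eqref{c1}, we obtain
\[
\partial^\gamma\mathcal TV(t,x)
=\sum_{a\text{ child of }p}m_a\,\partial^\gamma G(x-Y_a(t))
+O\big(\mu(t)K^{12\alpha-1}+K_0^{-1}\big).
\]
By \eqref{c1} again, this is $O(K^{1+5\alpha/2})$, which gives (Hii).

Finally, let $\gamma\ne0$ and $|x-X_p(t)|\le2r$. By \eqref{c2}, the
derivative $\partial^\gamma\mathcal TV$ differs from
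$\partial^\gamma\Phi_p$ by $O(\mu(t)K^{12\alpha-1}+K_0^{-1})$. This is
$O(K^{29\alpha/2})$ on $I_n^6$, and $O(K_0^{-1/4})$ on the rest of
$I_n$. Hence (Hiii) holds.
\end{proof}

\subsection{The fixed point}

Let $D_0=D(k_0)$, and take $K_0$ so large that
$C_{D_0}K_0^{-\alpha/2}\le1$. Let $\mathcal K$ be the set of
$(D_0,1)$-admissible potentials. It is a closed convex subset of
$C([0,T_*];C_b^{D_0})$. It is not empty, because it contains
\[
\sum_p\eta\big(|y|/(2r_n)\big)\,\Phi_p(t,y),\qquad y=x-X_p(t),
\]
where $n+1$ is the level of $p$ and $\Phi_p$ is extended by zero outside
$I_n$.

By Lemma~\ref{self}, $\mathcal T$ maps $\mathcal K$ into itself. By the
Main Lemma it is continuous. Its image is relatively compact. Indeed, for
fixed $N$ there are finitely many packets. So \eqref{M1} and the local
conservation of mass show that each $\partial^\gamma\mathcal TV$ is
bounded, Lipschitz in $(t,x)$, and decaying as $|x|\to\infty$, uniformly
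for $V\in\mathcal K$. Schauder's theorem gives $V_N\in\mathcal K$ with
$\mathcal TV_N=V_N$. Thus $u_N=u^{V_N}$ solves \eqref{H} on $[0,T_*]$.

By Lemma~\ref{self}, the potential $V_N=\mathcal TV_N$ is
$(D,C_D)$-admissible for \emph{every} $D$. Hence \eqref{M1} holds for
every $k$, with constants independent of $N$ and $K_0$.

\subsection{Proof of the Theorem}

At $t=0$, the packets of level at least $1$ are at rest, and those of
level $0$ have speed $K_0$. All the masses are at most $K_0^{-8}$. By
the second bound in \eqref{M1}, the Sobolev embedding and Lemma~B(iv),
\begin{equation}\label{data}
|\partial^\gamma u_N(0,x)|\lesssim K_0^{|\gamma|-4}
\sum_a\la x-X_a(0)\ra^{-d-1}\lesssim K_0^{|\gamma|-4}.
\end{equation}
So the data are bounded in $C_b^\infty$ uniformly in $N$. Their $C^3$
norms are as small as we wish if $K_0$ is large.

Let $T<T_*$. Only finitely many of the intervals $I_n$ meet $[0,T]$. By
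(Hi) and (Hii), all $x$-derivatives of $V_N$ are bounded on $[0,T]$,
uniformly in $N$. By Lemma~\ref{Cb}, \eqref{data} and the equation, so
are all derivatives of $u_N$. A subsequence therefore converges locally
uniformly on $[0,T_*)\times\R^d$, with all derivatives. The limit $u$
solves \eqref{H}, is regular on $[0,T]$ for every $T<T_*$, and has a
datum $u_0$ satisfying \eqref{data}.

It remains to prove \eqref{blow}. Let $h\in C_c^\infty$ be even, with
$0\le h\le1$ and $h(0)=1$, and supported in a given ball centred at the
origin. Then $c=(h*g^2)(0)>0$. Let $n\le N$. At time $t_n^*$, all the
primaries of level $n$ are at the origin, so they are present there.
Their total mass is $K_n^{1/2}$. The other terms of the sum in
Lemma~\ref{diag} are nonnegative. By that lemma and \eqref{M2},
\[
\int h\,|u_N(t_n^*)|^2\,dx
\ge K_n^{1/2}\big(c-CK_n^{9\alpha-1}\big)-C .
\]
The right side does not depend on $N$, so the same bound holds for $u$.
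As $n\to\infty$ we have $t_n^*\uparrow T_*$, and the right side tends to
infinity. \qed

\end{document}
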